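\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{proof}{\noindent{\it Proof}: }{\hfill$\square$\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\wn}{\widetilde{\nabla}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\db}{\bar\partial}
\newcommand{\Vol}{\mathrm{Vol}}

\title{Sharp eigenvalue bounds for the twisted Dirac operator on K\"ahler submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We show that along a K\"ahler submanifold every K\"ahlerian Killing spinor splits into eigenspinors of the squared twisted Dirac operator, and we use this to sharpen an estimate of Ginoux and Habib. For submanifolds of $\CP^n$ we prove a sharp upper bound for the smallest eigenvalue in which the second fundamental form appears with a negative sign. We also determine exactly which submanifolds carry harmonic spinors.
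\end{abstract}

\section{Introduction}

Special spinors on an ambient manifold provide test sections for the Dirac operator $D_M^{\Sigma N}$ of a submanifold $M$, twisted by the spinor bundle of the normal bundle. C.~B\"ar \cite{Bar} obtained upper eigenvalue bounds in real space forms in this way. Suppose now that the ambient manifold $\wM^{2n}$ is K\"ahler and carries a $\mu$-dimensional space of $\alpha$-K\"ahlerian Killing spinors, with $\alpha\neq0$ real, and that $M^{2d}$ is a closed spin complex submanifold. N.~Ginoux and G.~Habib \cite[Thm.~2.2]{GH}, following \cite{Gin}, proved that the eigenvalues $\lambda_1\leq\lambda_2\leq\dots$ of $(D_M^{\Sigma N})^2$ satisfy
\begin{equation}\label{eq:GH}
\lambda_\mu\leq\begin{cases}(d+1)^2\alpha^2&\text{for odd }d,\\ d(d+2)\alpha^2&\text{for even }d.\end{cases}
\end{equation}
They also computed the spectrum of the linear subspace $\CP^d\subset\CP^n$, and found for $d=1$ that it attains \eqref{eq:GH} only when $n\leq7$. G.~Habib and R.~Nakad \cite{HN} extended the estimate to the Spin$^c$ structures of $\CP^n$. For the spin structure their bound is again \eqref{eq:GH}, and we know of no later improvement.

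\medskip\noindent In this paper we look for the optimal bounds. The starting point is that the test spinors behind \eqref{eq:GH} are sums of eigenspinors, with eigenvalues $4a(d+1-a)\alpha^2$ for integers $a$, whatever the submanifold is (Lemma \ref{l:split}). The bound \eqref{eq:GH} is the largest of these numbers. We do not need $M$ to be spin.

Our main result (Theorem \ref{t:main}) concerns $\wM=\CP^n$, where $\alpha=1$. It states that
\[
\lambda_1\leq\max\Big\{0,\ (d+1)^2-\Big(n-d+\frac{1}{2d\,\Vol(M)}\int_M|II|^2v_g\Big)^2\Big\},
\]
with equality for linear subspaces and round quadrics. Hence the linear subspace maximizes $\lambda_1$ in every dimension and codimension. When the maximum is positive, it is the only maximizer, and there is a sharp gap below it (Corollary \ref{c:gap}). Moreover $\lambda_1>0$ if and only if $K_M\cong\OO(-\iota)$ with $\iota>\frac{n+1}2$ (Theorem \ref{t:ker}). The proof of the inequality adapts the method of Vafa and Witten \cite{VW}. That method was applied to the untwisted operator of $\CP^n$ by H.~Davaux and M.~Min-Oo \cite{DM} and in sharp form by S.~Goette \cite{Go}, who already twists with bundles of forms.

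For the higher eigenvalues we give an explicit list of at least $\mu$ numbers which belong to the spectrum of every submanifold of $\CP^n$ (Theorem \ref{t:list}). It yields the optimal form $\lambda_j(M)\leq\lambda_j(\CP^d)$, $j\leq\mu$, of \eqref{eq:GH} if $d\leq3$, if $n>17d$, or if $(n-d)(n-d+2)\leq2(d+1)$. In the last case this holds for all $j\leq2\mu$ (Corollary \ref{c:comp}).

The remaining complete ambient manifolds are twistor spaces. For these we bound $\lambda_1$ in Theorem \ref{t:tw}, and we show in Section \ref{s:low} that the bound is optimal unless $\frac{n+1}2<d+1<\frac{3(n+1)}4$. We have not settled its optimality in that range, nor the best bound for $\lambda_\mu$ in $\CP^n$ for all pairs $(n,d)$.

\section{Upper bounds from K\"ahlerian Killing spinors}

In this section we decompose a K\"ahlerian Killing spinor along a submanifold and deduce a bound for the smallest eigenvalue.

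\medskip\noindent Throughout, $M$ is a closed connected immersed complex submanifold of complex dimension $d$ in a K\"ahler spin manifold $(\wM,g,J)$ of odd complex dimension $n$, and $1\leq d<n$. We set
\[
m:=d+1,\qquad c:=n-d,\qquad k:=\frac{n+1}2,\qquad\text{so that}\quad m+c=2k.
\]
Let $N$ be the holomorphic normal bundle, $II$ the second fundamental form, and $\Omega$, $\Omega_N$ the K\"ahler forms of $M$ and $N$. On $\Sigma\wM_{|M}$ consider the operator $\hD:=\sum_{j=1}^{2d}e_j\cdot\wn_{e_j}$, where $(e_j)$ is a local orthonormal frame of $TM$. As $M$ is minimal, the spinorial Gauss formula allows us to replace $\wn$ here by the connection induced by those of $TM$ and $N$. If $M$ is spin, then $\hD^2=(D_M^{\Sigma N})^2$, see \cite[Sec.~2]{GH}. In all cases we write $\lambda_1(M)\leq\lambda_2(M)\leq\dots$ for the eigenvalues of $\hD^2$, repeated with multiplicity.

Let $\Sigma_{r,s}$ be the subbundle on which $\Omega$ and $\Omega_N$ act by $i(2r-d)$ and $i(2s-c)$. The operator $\hD$ preserves $s$ and changes $r$ by $\pm1$. The identification $\Sigma\wM=\Lambda^{0,*}\wM\otimes K_{\wM}^{1/2}$ of \cite{Hit} gives
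\[
\Sigma_{r,s}=\Lambda^{0,r}M\otimes E_s,\qquad E_s:=\Lambda^sN\otimes K_{\wM}^{1/2}{}_{|M}.
\]
We normalize the metric on forms so that $|dz|=1$ on the Euclidean plane. For a Hermitian holomorphic bundle $E$, let $\Delta_E:=4(\db\db^*+\db^*\db)$ act on $E$-valued $(0,*)$-forms, and let $\lambda(E)$ be its smallest eigenvalue. Then
\begin{equation}\label{eq:dolb}
\hD^2=\bigoplus_{s=0}^c\Delta_{E_s},\qquad\lambda_1(M)=\min_s\lambda(E_s),\qquad\ker\hD\cong\bigoplus_{r,s}H^r(M,E_s).
\end{equation}
We say that a Hermitian line bundle has \emph{slope} $v$ if its curvature is $v\sum_b\epsilon^b\wedge\bar\epsilon^b$ for a unitary coframe $(\epsilon^b)$. We always give $\CP^n$ the metric of holomorphic sectional curvature $4$, so that $\OO(v)$ has slope $v$. On $(u,r)$-forms with values in a line bundle of slope $v$, the Bochner--Kodaira--Nakano identity reads
\begin{equation}\label{eq:BKN}
4(\db\db^*+\db^*\db)=4(\partial\partial^*+\partial^*\partial)+4v(u+r-d).
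\end{equation}

Put $p_\pm(X):=\frac12(X\mp iJX)$. An \emph{$\alpha$-K\"ahlerian Killing spinor} is a pair $(\psi,\phi)$ with
\begin{equation}\label{eq:KKS}
\wn_X\psi=-\alpha\,p_-(X)\cdot\phi,\qquad\wn_X\phi=-\alpha\,p_+(X)\cdot\psi\qquad(X\in T\wM).
\end{equation}
We take $\alpha\neq0$ real. If a non-zero solution exists, then $\wM$ is Einstein with scalar curvature $4n(n+1)\alpha^2$, and $\psi$, $\phi$ have form degrees $k-1$ and $k$, see \cite[Sec.~2]{GH}. Along $M$ we may thus write
\[
\psi=\sum_{a=0}^m\psi_a,\quad\phi=\sum_{a=0}^m\phi_a,\qquad\psi_a\in\Gamma(\Sigma_{a-1,k-a}),\quad\phi_a\in\Gamma(\Sigma_{a,k-a}).
\]
The next lemma is obtained by carrying out the computation of \cite[Lemma~2.1]{GH} one component at a time.

\begin{lem}\label{l:split}
For $0\leq a\leq m$ one has
\[
\hD\psi_a=2a\alpha\,\phi_a,\qquad\hD\phi_a=2(m-a)\alpha\,\psi_a.
\]
In particular, $\psi_a$ and $\phi_a$ lie in the kernel of $\hD^2-4a(m-a)\alpha^2$.
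\end{lem}

\begin{proof}
On $\Sigma_{r,s}$ we have
\begin{align*}
\sum_{j=1}^{2d}e_j\cdot p_-(e_j)\cdot&=i\Omega\cdot-\,d=-2r,\\
\sum_{j=1}^{2d}e_j\cdot p_+(e_j)\cdot&=-i\Omega\cdot-\,d=-2(d-r).
\end{align*}
Hence \eqref{eq:KKS} gives $\hD\psi=\sum_a2a\alpha\phi_a$ and $\hD\phi=\sum_a2(m-a)\alpha\psi_a$. Since $\hD$ preserves $s$, we may take the part with $s=k-a$ in both equations.
\end{proof}

\noindent The maximum of $4a(m-a)$ is $m^2$ for even $m$ and $m^2-1$ for odd $m$, which recovers \eqref{eq:GH}. To do better we must find a non-zero component with $a$ far from $\frac m2$. If $\wM$ is complete, it is compact, and a theorem of A.~Moroianu \cite{Mor} applies: $\wM$ is homothetic to $\CP^n$ when $n\equiv1\pmod4$, and it is the twistor space of a positive quaternionic K\"ahler manifold when $n\equiv3\pmod 4$. The projective space is the subject of Section \ref{s:CP}.

\begin{thm}\label{t:tw}
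Let $\wM$ be complete with $n\equiv3\pmod4$, and assume that it carries a non-zero $\alpha$-K\"ahlerian Killing spinor with $\alpha\in\mathbb{R}^\times$. Then
\begin{equation}\label{eq:tw}
\lambda_1(M)\leq\alpha^2\max\{0,\ m^2-(m-k)^2,\ m^2-c^2\}.
\end{equation}
In particular $M$ carries a harmonic spinor if $4(d+1)\leq n+1$.
\end{thm}

\begin{proof}
Rescale so that $\alpha=1$. Here $k$ is even. The twistor space $\wM$ is simply connected and has a holomorphic contact form $\vartheta$ with values in a line bundle $L$ such that $L^{k/2}=K_{\wM}^{-1/2}$, see \cite{Sal}. Let $\partial$ be the $(1,0)$-part of the exterior derivative of the Chern connection. The form $\chi:=\vartheta\wedge(\partial\vartheta)^{k/2-1}$ does not depend on the connection, so it is holomorphic.

We recall how $\chi$ produces a K\"ahlerian Killing spinor, a construction due to Kirchberg and Semmelmann \cite{KS}. The conjugate $\psi$ of $\chi$ is a $(0,k-1)$-form with values in $K_{\wM}^{1/2}$, a bundle of slope $-k$. It satisfies $\partial\psi=0$, and so $\db^*\psi=0$ by the K\"ahler identities. By \eqref{eq:BKN} on $\wM$, the Dirac operator $D$ of $\wM$ satisfies $D^2\psi=4k^2\psi$. The spinor $\phi:=\frac1{2k}D\psi$ is a non-zero constant multiple of the conjugate of $\partial\chi=(\partial\vartheta)^{k/2}$, and $\|\phi\|=\|\psi\|$. The Schr\"odinger--Lichnerowicz formula gives $\|\wn\psi\|^2=2k\|\psi\|^2$, whence
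\[
\int_{\wM}\sum_{j=1}^{2n}|\wn_{e_j}\psi+p_-(e_j)\cdot\phi|^2=(2k-4k+2k)\|\psi\|^2=0.
\]
The same computation applies to $\phi$. Thus $(\psi,\phi)$ solves \eqref{eq:KKS}.

Fix $x\in M$ and trivialize $L$ at $x$. Let $W:=\C\oplus T_x^{1,0}\wM$ and $T:=\C\oplus T^{1,0}_xM$, so that $W=T\oplus N_x$, and let $\tau$ be the coordinate on the summand $\C$. The $2$-form $\sigma:=\tau\wedge\vartheta+\partial\vartheta$ on $W$ is symplectic by the contact condition, and
\[
\sigma^{k/2}=\tfrac k2\,\tau\wedge\chi+(\partial\vartheta)^{k/2}.
\]
So the component of $\sigma^{k/2}$ in $\Lambda^aT^*\otimes\Lambda^{k-a}N_x^*$ vanishes if and only if $\psi_a(x)=\phi_a(x)=0$.

By the normal form for subspaces of a symplectic space, $W$ is a $\sigma$-orthogonal sum of symplectic planes $W_1,\dots,W_k$ with $T=\bigoplus_j(T\cap W_j)$. Order them so that $t_j:=\dim(T\cap W_j)$ is non-increasing, and put $b:=t_1+\dots+t_{k/2}$. Then $b\geq\frac m2$. The form $\sigma^{k/2}$ does not vanish on $W_1\oplus\dots\oplus W_{k/2}$, and this space has a basis containing $b$ vectors of $T$. Hence $\sigma^{k/2}$ has a non-zero component with $a\geq b$. By Lemma \ref{l:split},
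\[
\lambda_1(M)\leq4a(m-a)\leq m^2-(2b-m)^2.
\]
If $t_{k/2}=0$, then $b=m$. If $t_{k/2}=2$, then $b=k$ and $2b-m=c$. If $t_{k/2}=1$, then $b\geq\frac k2$ and $m-b\leq\frac k2$, so that $2b-m\geq|m-k|$. These three cases give the three terms in \eqref{eq:tw}.
\end{proof}

\noindent The bound \eqref{eq:tw} is strictly smaller than \eqref{eq:GH} unless $|m-k|\leq1$ or $c=1$.

\section{Bochner-type lower bounds}\label{s:low}

In this section we bound $\lambda_1$ from below for three families of examples, which will prove our upper bounds sharp. A \emph{round quadric} is a submanifold of $\CP^n$ congruent to $\{z_0^2+\dots+z_{d+1}^2=0\}\subset\CP^{d+1}$.

\begin{lem}\label{l:low}
Let $M$ be a submanifold of $\CP^n$ such that $K_M$ has slope $-\iota$, and let $v$ be an integer with $0<v<\iota$. Then
\[
\lambda(\OO(-v))\geq4\min\{v(m-v),\ (v+1)(\iota-v)\}.
\]
If $\iota=m$, the minimum is $v(m-v)$.
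\end{lem}

\begin{proof}
By \eqref{eq:BKN} we have $\Delta_{\OO(-v)}\geq4v(d-r)$ on $(0,r)$-forms. Viewing them as $(d,r)$-forms with values in $K_M^{-1}(-v)$, we also get $\Delta_{\OO(-v)}\geq4(\iota-v)r$. So the kernel is trivial, and each eigenvalue occurs in two consecutive degrees $a-1$ and $a$. It is therefore at least $4v(m-a)$ and at least $4(\iota-v)a$. Use the first bound if $a\leq v$ and the second if $a\geq v+1$.
\end{proof}

\begin{cor}\label{c:low}
A linear subspace $\CP^d\subset\CP^n$ has $\lambda_1\geq m^2-c^2$. A round quadric has $\lambda_1\geq m^2-(c+2)^2$.
\end{cor}

\begin{proof}
We may assume that the right-hand sides are positive. For the linear subspace, $\iota=m$ and $N=\OO(1)^{\oplus c}$. Each $E_s$ is then an orthogonal sum of bundles $\OO(-v)$ with $m-k\leq v\leq k$. For the quadric, the differential of the defining equation has constant length. So $\iota=m-1$ and $N=\OO(2)\oplus\OO(1)^{\oplus(c-1)}$ as Hermitian bundles, and now $m-k-1\leq v\leq k$. Lemma \ref{l:low} gives the lower bounds $4k(m-k)=m^2-c^2$ and $4(k+1)(m-k-1)=m^2-(c+2)^2$.
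\end{proof}

\begin{prop}\label{p:flag}
Let $n\equiv3\pmod4$. If $m\leq k$ or $m\geq\frac{3k}2$, then equality holds in \eqref{eq:tw} for some pair $M\subset\wM$ of the given dimensions.
\end{prop}

\begin{proof}
For $m\geq\frac{3k}2$ the maximum in \eqref{eq:tw} is $m^2-c^2$, and $\CP^d\subset\CP^n$ attains it by Corollary \ref{c:low}. For $m\leq\frac k2$ the maximum is $0$. So let $\frac k2<m\leq k$, where it equals $\Lambda:=k(2m-k)$. Take the flag manifold
\[
\wM:=\Big\{([x],[\xi])\in\CP^k\times\CP^k:\ \sum_{j=0}^kx_j\xi_j=0\Big\}
\]
with one half of the metric induced by the product. By adjunction, $K_{\wM}=\OO(-k,-k)$ with its standard metric. Thus $\wM$ is spin and Einstein with scalar curvature $4n(n+1)$. It has the contact form $\sum\xi_jdx_j$, so it carries a K\"ahlerian Killing spinor with $\alpha=1$ by the construction above.

Write $\C^{k+1}=\C\oplus\C^k$, choose $U\subset\C^k$ of dimension $m$, and let $M:=\{[1:0]\}\times\mathbb{P}(U)$. This is $\CP^d$ with one half of its usual metric. At a unit vector $\xi\in U$, the normal vectors are the pairs $\big((0,u),(-\xi(u),w)\big)$, where $u\in\C^k$, $w\in\C^k\cap U^\perp$ and $\xi(u):=\sum\xi_ju_j$. The coordinates $(u,w)$ define a holomorphic isomorphism $N\cong\OO^{\oplus k}\oplus\OO(1)^{\oplus(k-m)}$, under which the metric of $N$ is $\frac12(|u|^2+|w|^2+|\xi(u)|^2)$. The last term has rank one. It follows that $E_s$ is a sum of bundles $\OO(-v)$ with $m-\frac k2\leq v\leq\frac k2$, and that up to a constant factor its metric $h$ satisfies $h_0\leq h\leq2h_0$, where $h_0$ is the standard metric of this sum.

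For the usual metric of $\CP^d$ and for $h_0$, Lemma \ref{l:low} gives $\lambda(E_s)\geq\Lambda$. By Hodge theory, an inequality $\lambda(E)\geq\Lambda>0$ is equivalent to the following: every $\db$-closed form $\eta$ is of the form $\db\zeta$ with $\Lambda\|\zeta\|^2\leq4\|\eta\|^2$ (compare \cite{Dod}). Passing from $h_0$ to $h$ therefore costs at most a factor $2$. Halving the metric of $\CP^d$ doubles the eigenvalues. Hence $\lambda_1(M)\geq\Lambda$.
\end{proof}

\section{K\"ahler submanifolds of the complex projective space}\label{s:CP}

In this section $\wM=\CP^n$ with $n$ odd. Then $\alpha=1$ and $\mu=\binom{2k}k$, see \cite[Sec.~2]{HN}, and $E_s=\Lambda^sN(-k)$. Since $\det N=K_M(2k)$, we have $E_c=K_M(k)$, and Serre duality gives
\begin{equation}\label{eq:serre}
H^r(M,E_s)^*\cong H^{d-r}(M,E_{c-s}).
\end{equation}
By the Euler sequence, $N(-1)$ is globally generated and $N$ is ample.

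\subsection{Eigenvalues common to all submanifolds}

Let
\[
\kappa:=2\sum_{s\geq k}\binom cs\binom{s-k+d}d.
\]
This is the dimension of $\ker\hD$ for the linear subspace, where $E_s$ is a sum of $\binom cs$ copies of $\OO(s-k)$. Let $\nu_1\leq\dots\leq\nu_J$ be the list which contains the number $0$ exactly $\kappa$ times and, for each $a\in\{1,\dots,d\}$, the number
\[
4a(m-a),\quad\text{repeated}\quad2\binom ma\binom c{k-a}\quad\text{times}.
\]
We have $\sum_{a=0}^m\binom ma\binom c{k-a}=\mu$, where the terms $a=0$ and $a=m$ both equal $\binom ck$. As $\kappa\geq2\binom ck$, it follows that $J\geq\mu$, and that $J=2\mu$ if $c<m$. No $\nu_j$ exceeds the bound \eqref{eq:GH}.

\begin{thm}\label{t:list}
For every $M^{2d}$ in $\CP^n$, the spectrum of $\hD^2$ contains the list $\nu_1,\dots,\nu_J$, with multiplicities. In particular $\lambda_j(M)\leq\nu_j$ for all $j\leq J$.
\end{thm}

\begin{proof}
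K\"ahlerian Killing spinors are the parallel sections of a connection on a bundle of rank $\binom n{k-1}+\binom nk=\mu$. They therefore take every value at a given point. So the pairs $(\psi_a,\phi_a)$ form a space of dimension at least
\[
\mathrm{rank}(\Sigma_{a-1,k-a}\oplus\Sigma_{a,k-a})=\binom ma\binom c{k-a}.
\]
For $1\leq a\leq d$, Lemma \ref{l:split} shows that each of $\psi_a$, $\phi_a$ determines the other. Thus the $\psi_a$ and the $\phi_a$ each span a space of at least this dimension. All these spaces consist of sections of different summands $\Sigma_{r,s}$, which accounts for the positive entries of the list.

For the kernel, choose $c$ sections of $N(-1)$ which form a basis at one point. They define an injective map of sheaves $\OO(s-k)^{\oplus\binom cs}\to E_s$. We may also assume that $z_1/z_0,\dots,z_d/z_0$ are local coordinates at some point of $M$. Then the monomials in $z_0,\dots,z_d$ are linearly independent on $M$, so $h^0(M,\OO(u))\geq\binom{u+d}d$ for $u\geq0$. Hence $\sum_sh^0(E_s)\geq\frac\kappa2$, and by \eqref{eq:serre} the same holds for $\sum_sh^d(E_s)$.
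\end{proof}

\begin{cor}\label{c:comp}
The optimal bound $\lambda_j(M)\leq\lambda_j(\CP^d)$ holds for every $M$ whenever $j\leq J$ and $\nu_j\leq\max\{4m,(m-c)(m+c+2)\}$. In particular it holds
\begin{enumerate}
\item for $j=1$, in all dimensions;
\item for all $j\leq2\mu$, if $c(c+2)\leq2m$;
\item for all $j\leq\mu$, if $d\leq3$ or $n>17d$.
\end{enumerate}
\end{cor}

\begin{proof}
We use the known spectrum of $\Delta_{\OO(-v)}$ on $\CP^d$, in the form given in \cite[Prop.~3.2]{HN}; see also \cite{BH,GH}. Its positive eigenvalues are the numbers $4AB$ with
\[
A=a+q,\quad B=m-a+p,\qquad1\leq a\leq d,\quad p,q\geq0,\quad a+q-p=v,
\]
and the term with $p=q=0$ contributes the multiplicity $2\binom ma$. For $v=k-s$ with $0\leq s\leq c$, the kernel and the terms with $p=q=0$ make up exactly the list $(\nu_j)$.

For any other term, $t:=p+q\geq1$ and $A+B=m+t$. This gives $4AB\geq4(A+B-1)\geq4m$. Also $|A-B|=|c-2s+p-q|\leq c+t$. If $m>c$, it follows that
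\[
4AB\geq(m+t)^2-(c+t)^2\geq(m-c)(m+c+2).
\]
So $\nu_j=\lambda_j(\CP^d)$ under the stated condition, and Theorem \ref{t:list} proves the first assertion.

Item 1 follows from $\nu_1=\max\{0,m^2-c^2\}$. If $c(c+2)\leq2m$ or $d\leq3$, then the maximum in the statement is at least $m^2\geq\nu_J$. It remains to show that $\kappa\geq\mu$, that is $\nu_\mu=0$, when $d\geq2$ and $n>17d$.

Put $l:=k-m=c-k$, so that $2l\geq15d$. Then $\frac\kappa2$ is the coefficient of $x^l$ in $(1+x)^c(1-x)^{-m}$. Write it as a residue and substitute $y=x/(1+x)^2$. It becomes the coefficient of $y^l$ in $(1-4y)^{-(m+1)/2}$. With $h:=\frac d2\geq1$, Bernoulli's inequality now gives
\[
\frac{\kappa}{2\cdot4^l}=\prod_{u=1}^l\frac{u+h}u\geq\prod_{u=1}^l\Big(\frac{u+h}{u+h-1}\Big)^h=\Big(1+\frac{2l}d\Big)^{d/2}\geq4^d.
\]
Hence $\kappa\geq2^{2k-1}\geq\mu$.
\end{proof}

\noindent For example, let $d=15$ and $n=19$. Then \eqref{eq:GH} reads $\lambda_\mu\leq256$, whereas the optimal bounds are $\lambda_1\leq240$, $\lambda_\mu\leq252$ and $\lambda_{2\mu}\leq256$.

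\subsection{Harmonic spinors}

Let $H$ be the hyperplane class and set
\[
\beta:=\frac1{4d\,\Vol(M)}\int_M|II|^2v_g,\qquad|II|^2=\sum_{i,j=1}^{2d}|II(e_i,e_j)|^2.
\]
By the Gauss equation, $M$ has scalar curvature $4dm-|II|^2$. Integrating, we obtain
\begin{equation}\label{eq:beta}
-\frac{K_M\cdot H^{d-1}}{H^d}=m-\beta.
\end{equation}
Thus $\beta=0$ exactly for linear subspaces, and $\beta=1$ for quadrics.

We need three classical results, for which we refer to \cite[Secs.~3.2, 3.4 and Thm.~7.3.5]{Laz}.
\begin{itemize}
\item (Fulton--Hansen) If $2d>n$, the immersion $M\to\CP^n$ is an embedding.
\item (Barth--Larsen) If $M$ is embedded and $2d\geq n+2$, then $\OO(1)$ generates $\mathrm{Pic}(M)$.
\item (Le Potier) If $F$ is an ample vector bundle, then $H^r(M,K_M\otimes\Lambda^uF)=0$ for $u>0$ and $r>\mathrm{rank}\,F-u$.
\end{itemize}

\begin{thm}\label{t:ker}
One has $\lambda_1(M)>0$ if and only if $K_M\cong\OO(-\iota)$ for an integer $\iota>k$. In that case $\iota=m-\beta$.
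\end{thm}

\begin{proof}
The last assertion is \eqref{eq:beta}. Suppose that $\lambda_1(M)>0$. Then $H^0(E_c)=H^0(K_M(k))=0$, and so $H^0(K_M(t))=0$ for all $t\leq k$. As $K_M(m)=\det(N(-1))$ is globally generated, we must have $k\leq d$.

If $k<d$, then $2d\geq n+3$. So $K_M\cong\OO(-\iota)$ for some $\iota$, and $H^0(\OO(k-\iota))=0$ forces $\iota>k$.

If $k=d$, Kodaira's vanishing theorem shows that the polynomial $\chi(K_M(t))$ vanishes at $t=1,\dots,d$. It therefore equals $H^d\binom{t-1}d$. By Riemann--Roch its coefficient of $t^{d-1}$ is $K_M\cdot H^{d-1}/(2(d-1)!)$. Comparing, we find $K_M\cdot H^{d-1}=-mH^d$. Hence $\beta=0$, so $M$ is linear and $\iota=m>k$.

Conversely, let $K_M\cong\OO(-\iota)$ with $\iota>k$. Then $m\geq k+1$ by \eqref{eq:beta}, and so $c<d$. The bundle $F:=N\oplus\OO(\iota-k)$ is ample of rank $c+1$, and $E_s=K_M\otimes\Lambda^sN(\iota-k)$ is a direct summand of $K_M\otimes\Lambda^{s+1}F$. Thus $H^r(E_s)=0$ for $r>c-s$. By \eqref{eq:serre}, this group also vanishes for $r<d-s$. Since $c<d$, it vanishes for all $r$ and $s$.
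\end{proof}

\subsection{The smallest eigenvalue}

By Theorem \ref{t:ker}, if $\hD$ is invertible, then $E_c$ is a negative power of $\OO(1)$, with a metric over which we have no control. The next lemma gives a bound which holds for every metric.

\begin{lem}\label{l:VW}
Let $p$ be an integer with $1\leq p\leq\frac d2$. Let $E$ be the bundle $\OO(-p)$ over $M$, with its standard metric multiplied by $e^{-f}$ for some $f\in C^\infty(M,\mathbb{R})$. Then
\[
\lambda(E)\leq4p(m-p),
\]
and equality implies that $f$ is constant.
\end{lem}

\begin{proof}
Let $\mathcal A^u$ be the bundle of $(u,0)$-forms of $\CP^n$, restricted to $M$. The $p$-th exterior power of the Euler sequence $0\to\mathcal A^1\to\OO(-1)^{\oplus(n+1)}\to\OO\to0$ is
\[
0\longrightarrow\mathcal A^p\longrightarrow\mathcal B\stackrel{\pi}{\longrightarrow}\mathcal A^{p-1}\longrightarrow0,\qquad\mathcal B:=\OO(-p)^{\oplus\binom{n+1}p}.
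\]
The section $\tau:=\partial\log|z|^2$ of $\OO(-1)^{\oplus(n+1)}$ has length one, is orthogonal to $\mathcal A^1$ and maps to $1\in\OO$. So $\tau\wedge\cdot$ identifies $\mathcal A^{p-1}$ isometrically with the orthogonal complement of $\mathcal A^p$, and it splits $\pi$. Moreover
\[
\gamma:=\db\tau=\sum_{b=1}^d\bar\epsilon^b\wedge\epsilon^b,
\]
where $(\epsilon^b)$ is a unitary coframe of $M$, regarded in $\mathcal A^1$ by orthogonal splitting. We now multiply the metrics of the three bundles in the sequence by $e^{-f}$. Then $\mathcal B$ is an orthogonal sum of copies of $E$, so $\lambda(\mathcal B)=\lambda(E)$.

The form $\gamma^{p-1}$ defines a class in $H^{p-1}(M,\mathcal A^{p-1})$. This class is not zero, because restriction of forms to $TM$ sends it to a non-zero multiple of $[\Omega]^{p-1}$. Let $\theta\neq0$ be its harmonic representative, and put $\Theta:=\tau\wedge\theta$. Then $\db\Theta=\gamma\wedge\theta$. For any $\mathcal B$-valued form $\Xi$, the $L^2$-product $(\Theta,\db\Xi)$ equals $\pm(\theta,\db\pi\Xi)=0$. Hence $\db^*\Theta=0$.

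At each point, $\theta$ lies in $\bigoplus_u\Lambda^{p-1-u,p-1}M\otimes\Lambda^uN^*$, and $\gamma\wedge\cdot$ is the Lefschetz operator of $M$ up to a factor of modulus one. Consider the summand of the Lefschetz decomposition made of the forms $\gamma^b\wedge\theta_0$, with $\theta_0$ primitive of degree $2(p-1-b)-u$. Here $b+u\leq p-1$. On this summand, the Lefschetz operator followed by its adjoint is multiplication by
\[
(b+1)(d-2p+2+b+u)\leq p(m-p),
\]
with equality only for $b=p-1$ and $u=0$. So $|\db\Theta|^2\leq p(m-p)|\Theta|^2$ pointwise, and the min-max principle gives the inequality.

Assume that equality holds. Then $\Theta$ is an eigenform, and $\theta=\varphi\gamma^{p-1}$ for a function $\varphi$. From $\db\theta=0$ we get $\db\varphi=0$, so we may take $\varphi=1$. Thus $\db^*(\gamma^p)$ is a multiple of $\Theta$, and it is therefore orthogonal to all $\mathcal A^p$-valued forms $\Xi$. In other words,
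\[
\int_M\langle\gamma^p,\db\Xi\rangle e^{-f}v_g=0
\]
for the standard pointwise product. The integrand depends only on the restriction of $\Xi$ to $TM$, which is an arbitrary $(p,p-1)$-form. So $e^{-f}\Omega^p$ is $\db^*$-closed for the standard metric. Applying the Hodge star gives $\partial f\wedge\Omega^{d-p}=0$. As $d-p<d$, it follows that $\partial f=0$.
\end{proof}

\begin{thm}\label{t:main}
Let $n$ be odd, and let $M^{2d}$ be a closed connected immersed K\"ahler submanifold of $\CP^n$ with $1\leq d<n$. Then
\begin{equation}\label{eq:main}
\lambda_1(M)\leq\max\Big\{0,\ (d+1)^2-\Big(n-d+\frac1{2d\,\Vol(M)}\int_M|II|^2v_g\Big)^2\Big\}.
\end{equation}
Equality holds for linear subspaces and for round quadrics. If equality holds and $\lambda_1(M)>0$, then $M$ is Einstein.
\end{thm}

\begin{proof}
We may assume that $\lambda_1(M)>0$. By Theorem \ref{t:ker}, $E_c=K_M(k)$ is holomorphically isomorphic to $\OO(-p)$, where $p=m-\beta-k\geq1$. We have $m-2p=c+2\beta\geq1$, so that $p\leq\frac d2$. Lemma \ref{l:VW} gives
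\[
\lambda_1(M)\leq\lambda(E_c)\leq4p(m-p)=m^2-(c+2\beta)^2,
\]
which is \eqref{eq:main}. In the case of equality, $E_c$ has slope $-p$. Then $K_M$ has slope $-p-k$, that is, $M$ is Einstein. The two examples attain the bound by Corollary \ref{c:low}.
\end{proof}

\begin{cor}\label{c:gap}
If $2d<n$, then $\lambda_1(M)=0$. If $2d>n$, then
\[
\lambda_1(M)\leq(n+1)(2d+1-n),
\]
with equality if and only if $M$ is a linear subspace. If $2d>n$ and $M$ is not linear, then
\[
\lambda_1(M)\leq(n+3)(2d-1-n),
\]
and for $2d>n+1$ equality holds here if and only if $M$ is a round quadric.
\end{cor}

\begin{proof}
The two bounds are the values of $m^2-(c+2\beta)^2$ at $\beta=0$ and $\beta=1$. If $\lambda_1(M)>0$, then $\beta$ is an integer by Theorem \ref{t:ker}, and it vanishes only for linear $M$. So everything follows from Theorem \ref{t:main}, except the last ``only if''.

In that case $M$ is embedded and Einstein, and $K_M\cong\OO(-d)$. By the theorem of Kobayashi and Ochiai \cite{KO}, $(M,\OO(1))$ is isomorphic to a smooth quadric with its hyperplane bundle. Thus $M$ is a quadric hypersurface of a linear $\CP^{d+1}$. We conclude with a special case of Smyth's theorem on Einstein hypersurfaces \cite{Sm}, which is easy to check directly. In suitable unitary coordinates $M=\{\sum a_jz_j^2=0\}$ with all $a_j>0$. By adjunction, the Einstein condition says that the logarithm of $\sum a_j^2|z_j|^2/\sum|z_j|^2$ is pluriharmonic on $M$, so this quotient is constant. At a point of $M$ where only $z_i$ and $z_j$ are non-zero, it equals $a_ia_j$. Hence all $a_j$ are equal.
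\end{proof}

\noindent The number $(n+1)(2d+1-n)$ is the smallest eigenvalue which Ginoux and Habib found for the linear subspace \cite[Prop.~4.9]{GH}. Their example is thus extremal for $\lambda_1$ among all K\"ahler submanifolds. We do not know whether $\lambda_j(M)\leq\lambda_j(\CP^d)$ holds beyond the cases covered by Corollary \ref{c:comp}.

\end{document}
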